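\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
  \renewcommand\themanualtheoreminner{#1}%
  \manualtheoreminner
}{\endmanualtheoreminner}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pow}{\mathcal P}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dual polarity and circular symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gaussian Blaschke-Santal\'o type inequality for
dual polarity, due to Artstein-Avidan, Sadovsky and Wyczesany. It consists of
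an elementary observation about two subsets of a circle and one application of
the Pr\'ekopa-Leindler inequality. No other Blaschke-Santal\'o inequality is
used. The proof also shows that the symmetry assumption in the original
theorem is unnecessary, as those authors suggested it might be.
\end{abstract}

\maketitle

\section{Definitions and results}

An inequality of Blaschke-Santal\'o type says that a set and its dual cannot
both be large. In \cite{zoo}, Artstein-Avidan, Sadovsky and Wyczesany studied a
wide family of dualities on sets, and proved such an inequality for the one
obtained by reversing the inequality in the definition of the polar set.

\begin{definition}[Dual polarity]
The {\bf dual polar} of $K\subseteq\R^n$ is the closed set
\[
TK=\{y\in\R^n:\ \iprod{x}{y}\ge 1\ \text{ for all } x\in K\}.
\]
We call a pair $(A,B)$ of Borel subsets of $\R^n$ {\bf admissible} if
$\iprod{x}{y}\ge1$ for all $x\in A$ and $y\in B$.
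\end{definition}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let
\[
K_0=\{z\in\R^n:\ z_n>0,\ \ z_n^2\ge 1+z_1^2+\dots+z_{n-1}^2\}.
\]
By \cite[Theorem 1.7]{zoo}, we have
$\gamma_n(K)\gamma_n(TK)\le\gamma_n(K_0)^2$ provided that $K$ is invariant
under the reflection in some line through the origin. A remark in
\cite[Section 5.3]{zoo} raises the possibility that this proviso can be
dropped. We prove the inequality for all sets.

\begin{thm}\label{thm:main}
Let $n\ge1$. Every admissible pair $(A,B)$ in $\R^n$ satisfies
\[
\gamma_n(A)\,\gamma_n(B)\le\gamma_n(K_0)^2 .
\]
In particular, $\gamma_n(K)\gamma_n(TK)\le\gamma_n(K_0)^2$ for every
$K\subseteq\R^n$.
\end{thm}

The second assertion follows from the first, since $(TTK,TK)$ is admissible
and $K\subseteq TTK$. (If $K$ is not measurable, read $\gamma_n(K)$ as outer
measure.) The bound is attained, since $(K_0,K_0)$ is admissible by the
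Cauchy-Schwarz inequality.

The proof in \cite{zoo} first describes the image of $T$, and then uses the
projective map $(x,t)\mapsto(x/t,1/t)$ to turn $T$ into ordinary polarity and
$\gamma_n$ into a new measure. The Gaussian Blaschke-Santal\'o inequality of
Cordero-Erausquin \cite{Cordero} is applied to the sections of the resulting
bodies, which is where the symmetry is needed, and the estimates are integrated
by means of the Pr\'ekopa-Leindler inequality. We know of no other proof in the
literature. The argument below retains only the last of these tools. It uses no
convexity of the sets and no limit of symmetrizations.

Our plan is borrowed from a known proof for ordinary polarity: make the sets
unconditional by finitely many Steiner symmetrizations, following Meyer and
Pajor \cite{MP}, and then take coordinatewise geometric means, as in Fradelizi
and Meyer \cite{FM}. See \cite{FMZ,MY} for this proof in the weighted setting.
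Its delicate step is to show that the measure of the polar does not decrease,
which takes a Brunn-Minkowski type inequality for sections, together with a
symmetry or centering assumption. Our observation is that for dual polarity this
step disappears if one symmetrizes along circles instead of lines. Both measures
are then preserved exactly, and so is admissibility.

Circular symmetrization itself is classical \cite{PS}, and was applied to a
planar isodiametric problem in \cite{DHK}. Lemma \ref{lem:circle} below is the
elementary one-dimensional case of the spherical isoperimetric inequality. On
the sphere, Blaschke-Santal\'o type inequalities were obtained from two-point
symmetrization by Gao, Hug and Schneider \cite{GHS}, and from isoperimetry by
Langharst, Malliaris and Roysdon \cite{LMR}.

\smallskip
\textbf{Outline of the note:} Section \ref{sec:sym} treats the symmetrization,
and Section \ref{sec:BS} completes the proof of Theorem \ref{thm:main}. The
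other principal theorem of \cite{zoo} states that every order reversing quasi
involution comes from a cost. For completeness, the independent Section
\ref{sec:cost} records a direct proof of it.

\section{Circular symmetrization}\label{sec:sym}

On the circle $\R/2\pi\Z$ we write $d(\theta,\varphi)\in[0,\pi]$ for the
distance between two points, and $\ell(E)$ for the length of a Borel set $E$.

\begin{lem}\label{lem:circle}
Let $E,F$ be non-empty Borel subsets of the circle, and suppose that
$d(\theta,\varphi)\le\delta<\pi$ for all $\theta\in E$ and $\varphi\in F$. Then
$\ell(E)+\ell(F)\le2\delta$.
\end{lem}

\begin{proof}
We may assume that $E$ and $F$ are closed. The sets $E+\pi$ and $F$ are at
distance at least $\pi-\delta>0$ from each other. Choose a point in each; these
two points cut the circle into two arcs. Within either arc, a closest pair of
points, one from $E+\pi$ and one from $F$, bounds an open gap which misses both
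sets and has length at least $\pi-\delta$. Hence
$\ell(E)+\ell(F)+2(\pi-\delta)\le2\pi$.
\end{proof}

Fix $1\le i<n$, and use polar coordinates in the $(x_n,x_i)$-plane. Thus we
write $x=(r,\theta,u)$, where
\[
x_n=r\cos\theta,\qquad x_i=r\sin\theta,\qquad \theta\in(-\pi,\pi],
\]
and $u\in\R^{n-2}$ lists the other coordinates.

\begin{definition}
For a Borel set $A\subseteq\R^n$ put $A_{r,u}=\{\theta:(r,\theta,u)\in A\}$.
The {\bf circular symmetral} of $A$ is
\[
S_iA=\{(r,\theta,u):\ r>0,\ \ |\theta|<\tfrac12\ell(A_{r,u})\}.
\]
\end{definition}

The Gaussian density does not depend on $\theta$, so by Fubini's theorem $S_iA$
is a Borel set and $\gamma_n(S_iA)=\gamma_n(A)$. The set $S_iA$ is invariant
under $x_i\mapsto-x_i$, which is the map $\theta\mapsto-\theta$. If $A$ is
invariant under $x_j\mapsto-x_j$ for some $j\ne i,n$, then so is $S_iA$, because
this reflection acts on $u$ alone.

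\begin{lem}\label{lem:sym}
If $(A,B)$ is admissible, then so is $(S_iA,S_iB)$.
\end{lem}

\begin{proof}
Let $x=(r,\theta,u)\in S_iA$ and $y=(s,\varphi,v)\in S_iB$, so that
\[
\iprod{x}{y}=rs\cos d(\theta,\varphi)+\iprod{u}{v}.
\]
The sets $E=A_{r,u}$ and $F=B_{s,v}$ are non-empty. Let $\delta\in[0,\pi]$ be
the supremum of the distances between a point of $E$ and a point of $F$. Since
$(A,B)$ is admissible, $rs\cos\delta+\iprod{u}{v}\ge1$. As the cosine decreases
on $[0,\pi]$, it suffices to show that $d(\theta,\varphi)\le\delta$. This is
trivial if $\delta=\pi$, and otherwise Lemma \ref{lem:circle} gives
\[
d(\theta,\varphi)\le|\theta|+|\varphi|
\le\tfrac12\bigl(\ell(E)+\ell(F)\bigr)\le\delta. \qedhere
\]
\end{proof}

\section{The Blaschke-Santal\'o type inequality}\label{sec:BS}

The only inequality we quote is the following; see \cite[Proposition 1]{FM},
where it is attributed to Borell, Ball and Uhrin. It is the usual
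Pr\'ekopa-Leindler inequality after the substitution $x_i=e^{t_i}$.

\begin{fact}[Multiplicative Pr\'ekopa-Leindler inequality]\label{fact:PL}
Let $f,g,h:(0,\infty)^n\to[0,\infty)$ be integrable, and suppose that
$f(x)g(y)\le h(\sqrt{x_1y_1},\dots,\sqrt{x_ny_n})^2$ for all $x,y$. Then
$\int f\int g\le\left(\int h\right)^2$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $A$ and $B$ have positive measure. Apply
$S_1,\dots,S_{n-1}$ in turn to both sets (if $n=1$, do nothing). The measures do
not change, and the pair stays admissible by Lemma \ref{lem:sym}. So we may also
assume that $A$ and $B$ are invariant under all sign changes of the first $n-1$
coordinates. Choosing these signs so as to make the inner product as small as
possible, we get
\begin{equation}\label{eq:key}
x_ny_n\ge1+\sum_{i<n}|x_iy_i|\qquad\text{for all }x\in A,\ y\in B.
\end{equation}
In particular $x_ny_n>0$, so after replacing $(A,B)$ by $(-A,-B)$ if necessary,
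both sets lie in $\{x_n>0\}$. By their symmetries, each of the sets $A,B,K_0$
therefore has the same fraction $2^{1-n}$ of its measure in the orthant
$(0,\infty)^n$.

Let $f,g,h$ be the function $e^{-|x|^2/2}$ on this orthant, multiplied by the
indicators of $A,B,K_0$ respectively. Suppose that $f(x)g(y)>0$, and put
$z_i=\sqrt{x_iy_i}$ for $1\le i\le n$. Then \eqref{eq:key} says exactly that
$z\in K_0$. Since $|z|^2=\iprod{x}{y}\le\frac12(|x|^2+|y|^2)$, it follows that
$f(x)g(y)\le h(z)^2$. Fact \ref{fact:PL} now gives
\[
2^{1-n}\gamma_n(A)\cdot2^{1-n}\gamma_n(B)
\le\bigl(2^{1-n}\gamma_n(K_0)\bigr)^2. \qedhere
\]
\end{proof}

\begin{rem}
The same proof applies to any probability measure with density $e^{-V(|x|)}$,
where $V$ is convex and non-decreasing. Section \ref{sec:sym} uses only rotation
invariance, and in the last step $|z|\le\frac12(|x|+|y|)$ gives
$2V(|z|)\le V(|x|)+V(|y|)$. In particular, $K_0$ is a maximizer for the centered
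Gaussian measure of every variance $\sigma^2$. Ordinary polarity behaves
differently: Artstein-Avidan, Fradelizi and Wyczesany \cite{AFW} showed that,
without a symmetry assumption, the unit ball is not a maximizer when $n\ge2$ and
$\sigma^2>2/(n+1)$.
\end{rem}

\section{Cost dualities}\label{sec:cost}

In this section $X$ is any set and $T:\Pow(X)\to\Pow(X)$ is any \emph{order
reversing quasi involution}, that is, $T$ reverses inclusions and
$K\subseteq TTK$ for all $K\subseteq X$. The argument below is the standard one
from the theory of Galois connections \cite{Birkhoff,Ore}, and we claim no
novelty for it.

\begin{thm}[{\cite[Theorem 1.3]{zoo}}]
There is a symmetric function $c:X\times X\to\{\pm1\}$ such that
$TK=\{y\in X: c(x,y)\ge0\text{ for all }x\in K\}$ for every $K\subseteq X$.
\end{thm}

\begin{proof}
If $L\subseteq TK$, then $K\subseteq TTK\subseteq TL$. Using this in both
directions, with one of the sets equal to $\{y\}$, we obtain
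\[
y\in TK\iff K\subseteq T\{y\}.
\]
Let $c(x,y)=1$ if $x\in T\{y\}$, and $c(x,y)=-1$ otherwise. The displayed
equivalence is then the required formula for $TK$, and its case $K=\{x\}$ is
the symmetry of $c$.
\end{proof}

\end{document}
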